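# THROUGH THE BOUNCE WITHOUT SYMMETRY: THE NON-LINEAR STABILITY OF SELF-DUAL STRING COSMOLOGIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The duality-invariant, non-local dilaton potential of pre-big bang cosmology is given a new covariant form, with positive energy and a well-posed Cauchy problem. Suppose that at weak coupling the potential is positive and decays more slowly than a one-loop term. We prove that every homogeneous self-dual bounce on the $d$-torus is then surrounded by an open set of solutions, with no symmetry imposed, which bounce once, are geodesically complete, and remain almost self-dual at all times. The one-loop threshold is sharp.

**Contents**

1. Introduction
2. String duality and inhomogeneous cosmology
3. Examples of smooth self-dual backgrounds
4. The Cauchy problem
5. Is a self-dual Universe stable?
6. Conclusion

## 1. Introduction

An expanding Universe governed by the Einstein equations cannot in general be followed indefinitely into the past, and inflation does not remove the difficulty [1]. The dualities of string theory suggest a way out [2, 3, 4]. The present phase of decreasing curvature could be preceded by its dual image, with the two phases joined at finite curvature.

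Solutions of this kind are reviewed by Gasperini in [5]. They are obtained by adding to the low-energy action a non-local potential $V(\bar\phi)$, where $\bar\phi$ is the duality-invariant shifted dilaton. For $V=-V_0e^{4\bar\phi}$, for instance, one finds

$$a=\left[t/t_0+\sqrt{1+t^2/t_0^2}\right]^{1/\sqrt d},\qquad e^{-2\bar\phi}\propto t_0^2+t^2 .\tag{1.1}$$

Regular solutions have also been derived from the all-order $\alpha'$ action of Hohm and Zwiebach [6, 7]. Gasperini and Veneziano extended them to anisotropic geometries [8], and Conzinu et al. added dilaton stabilization [9]. All these solutions depend on time only.

Much less is known when the fields depend on space. A covariant form of $V(\bar\phi)$ was proposed and studied at linear order in [10], but its scalar fluctuations can suffer from gradient instabilities near the bounce [11]. The junction conditions of [12] allow general inhomogeneities, but keep a singular hypersurface. Outside string cosmology, bounces driven by a cuscuton field [13] have been analysed perturbatively [14], and inhomogeneous bounces of other models have been evolved numerically [15].

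This leaves an obvious question: does a smooth self-dual history survive when the symmetry of the initial data is removed?

We answer it in the full non-linear theory of the metric, the dilaton and the Kalb–Ramond field. Let $V\simeq\Lambda e^{q\bar\phi}$ at weak coupling, with $\Lambda>0$ arbitrarily small. For $0\le q<1$ the self-dual bounces are stable from $t=-\infty$ to $t=+\infty$, and for $1<q<2$ they are not. The precise statement is in Sect. 5.

Several of our tools are borrowed. The use of a non-propagating foliation comes from the cuscuton [13], and the variational formulae for weighted curvature from Perelman [16]. The gauge and the corrected energy are adapted from Andersson and Moncrief [17]. The separation of averages from oscillations is close to that used by Bernhardt [18] for decelerated expansion in general relativity.

## 2. String duality and inhomogeneous cosmology

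### 2.1 A covariant non-local potential

We work on $\mathbb R\times T^d$, with $d\ge2$ and $\lambda_s=1$. In the conventions of [5] the string-frame action is

$$S=-\frac12\int d^{d+1}x\sqrt{|g|}\,e^{-\phi}\Big[R+\partial_\mu\phi\,\partial^\mu\phi-\tfrac1{12}H_{\mu\nu\alpha}H^{\mu\nu\alpha}+V(\bar\phi)\Big],\tag{2.1}$$

where $H=dB$, with $B$ globally defined, and $V$ is smooth. We define

$$e^{-\bar\phi(x)}=\int d^{d+1}y\,\Big(\sqrt{|g|}\,e^{-\phi}\sqrt{\partial_\mu\chi\,\partial^\mu\chi}\Big)_y\,\delta\big(\chi(x)-\chi(y)\big).\tag{2.2}$$

For $\chi=\phi$ this is the prescription of [10]. We take instead $\chi$ to be an independent scalar, with timelike gradient and toroidal level sets, and we vary it in the action. On homogeneous backgrounds both choices give the $O(d,d)$-invariant action of [5].

General covariance makes the equation for $\chi$ a consequence of the others, so we may set $\chi=t$. Let us write

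$$ds^2=N^2dt^2-h_{ij}(dx^i+X^idt)(dx^j+X^jdt),\qquad m=e^{-\phi}\sqrt{\det h}.\tag{2.3}$$

Then $e^{-\bar\phi}=\int m\,d^dx$, and we put $\langle f\rangle=e^{\bar\phi}\int mf\,d^dx$. With $D=\partial_t-\mathcal L_X$, define

$$Dh_{ij}=2NK_{ij},\qquad Dm=N\Theta\,m,\qquad NE_{ij}=H_{0ij}-X^kH_{kij}.\tag{2.4}$$

From now on $H$ denotes the spatial three-form. Indices, $\nabla$ and curvatures refer to the positive metric $h$. We set $\mathrm{div}_\phi T=e^{\phi}\nabla\!\cdot(e^{-\phi}T)$, contracted on the first index, $\Delta_\phi=\mathrm{div}_\phi\nabla$, and

$$\begin{gathered}|k|^2=K_{ij}K^{ij}+\tfrac14E_{ij}E^{ij},\qquad \mathcal R=R+2\Delta\phi-|\nabla\phi|^2-\tfrac1{12}|H|^2,\\ \mathcal R_{ij}=R_{ij}+\nabla_i\nabla_j\phi-\tfrac14H_{ikl}H_j{}^{kl}.\end{gathered}\tag{2.5}$$

The Gauss–Codazzi decomposition gives, up to a boundary term,

$$S=\frac12\int dt\,d^dx\;Nm\,\big(|k|^2-\Theta^2+\mathcal R-V\big).\tag{2.6}$$

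We use $h$, $B$ and $m$ as independent variables. The variation of $\mathcal R$ is then (see [16] for $B=0$)

$$\delta\mathcal R=\mathrm{div}_\phi\mathrm{div}_\phi\,\delta h-\mathcal R^{ij}\delta h_{ij}-2\Delta_\phi\,\delta\ln m-\tfrac12H^{kij}\nabla_k\delta B_{ij},\tag{2.7}$$

and the evolution equations are

$$D(mK^i{}_j)=m\big[\nabla^i\nabla_jN-N\mathcal R^i{}_j-\tfrac12NE^{ik}E_{jk}\big],\tag{2.8}$$

$$D(mE^{ij})=\partial_k(NmH^{kij}),\qquad DH=d(NE),\tag{2.9}$$

$$D\Theta=\Delta_\phi N-N|k|^2-\tfrac12\langle N\rangle V'.\tag{2.10}$$

In the last equation we have used the first of the constraints, which follow from varying $N$, $X^i$ and $B_{0i}$:

$$\begin{gathered}|k|^2-\mathcal R=\Theta^2-V,\qquad \partial_j(mE^{ij})=0,\\ \mathcal M_i\equiv(\mathrm{div}_\phi K)_i-\tfrac14H_{ijk}E^{jk}=\partial_i\Theta .\end{gathered}\tag{2.11}$$

### 2.2 The preferred foliation

We need two identities. For later use, let us add to the right-hand side of (2.8) a term $mNS^i{}_j$, with $S_{ij}$ symmetric. Equations (2.4), (2.8) and (2.9) give

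$$D|k|^2=-2N\Theta|k|^2+2K^{ij}\big(\nabla_i\nabla_jN-N\mathcal R_{ij}+NS_{ij}\big)+\tfrac12E_{ij}\,\mathrm{div}_\phi(NH)^{ij}.\tag{2.12}$$

Subtracting (2.7), evaluated on $\delta h=2NK$, $\delta\ln m=N\Theta$ and $\delta B=NE$, we obtain the first identity:

$$D(|k|^2-\mathcal R)=2\Delta_\phi(N\Theta)-2N\Theta|k|^2-4\mathcal M^i\partial_iN-2N\,\mathrm{div}_\phi\mathcal M+2NK^{ij}S_{ij}.\tag{2.13}$$

For the second, differentiate

$$m\mathcal M_i=\partial_j(mK^j{}_i)-\tfrac12mK^{jk}\partial_ih_{jk}-\tfrac14mH_{ijk}E^{jk}.$$

Use the Gauss law $\partial_j(mE^{ij})=0$ and the relations

$$\begin{gathered}\mathrm{div}_\phi\nabla\nabla N=\nabla\Delta_\phi N+(\mathrm{Ric}+\nabla\nabla\phi)\nabla N,\\ \mathrm{div}_\phi(\mathrm{Ric}+\nabla\nabla\phi)=\tfrac12\nabla\big(R+2\Delta\phi-|\nabla\phi|^2\big),\qquad H^{jkl}\nabla_jH_{ikl}=\tfrac16\partial_i|H|^2,\end{gathered}$$

the last of which follows from $dH=0$. The result is

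$$D(m\mathcal M_i)=m\Big[\partial_i\big(\Delta_\phi N-N|k|^2\big)+\tfrac12N\partial_i\big(|k|^2-\mathcal R\big)+\mathrm{div}_\phi(NS)_i\Big].\tag{2.14}$$

On a solution we have $S=0$ and $\mathcal M=\nabla\Theta$, so (2.13) equals $2\Theta(\Delta_\phi N-N|k|^2)$. It must also equal $D(\Theta^2-V)$, which is computed from (2.10) and $\dot{\bar\phi}=-\langle N\Theta\rangle$. The comparison gives

$$V'(\bar\phi)\,\big(\langle N\rangle\Theta-\langle N\Theta\rangle\big)=0 .\tag{2.15}$$

Wherever $V'\ne0$, therefore, the field equations force $\Theta$ to be constant on each leaf. We adopt leaves with this property throughout, and fix the time parameter by $\langle N\rangle=1$. Equation (2.10) then splits into

$$-\Delta_\phi N+|k|^2N=c(t),\qquad c=\langle N|k|^2\rangle,\tag{2.16}$$

$$\dot\Theta=-c-\tfrac12V',\qquad \dot{\bar\phi}=-\Theta .\tag{2.17}$$

The potential now acts on the local evolution only through the friction coefficient $\Theta(t)$. It cannot change the propagation speed of any mode.

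### 2.3 Positivity of the energy

The first constraint can be written as $\dot{\bar\phi}^2=\varepsilon+V(\bar\phi)$, where $\varepsilon=|k|^2-\mathcal R$ is constant in space. Thus $\varepsilon$ plays the role of the energy of all modes other than $\bar\phi$.

*For all smooth data, however large their inhomogeneities, $\varepsilon\ge0$. Equality requires $h$ flat, $\phi$ constant and $K=E=H=0$.*

To prove this, set $\psi=e^{-\phi/2}$. The definition of $\varepsilon$ becomes

$$\big(-4\Delta+R-\tfrac1{12}|H|^2-|k|^2\big)\psi=-\varepsilon\psi .\tag{2.18}$$

Since $\psi>0$, it is the ground state. For every function $f$ we then have, with the volume form of $h$,

$$\int\big(4|\nabla f|^2+Rf^2\big)\ge\int\big(|k|^2+\tfrac1{12}|H|^2-\varepsilon\big)f^2 .\tag{2.19}$$

Suppose $\varepsilon\le0$. If $d=2$, taking $f=1$ and using the Gauss–Bonnet theorem gives $K=E=H=0$ and $\varepsilon=0$. The constant function is then the ground state, so $R=0$ and $\psi$ is constant.

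If $d\ge3$, the lowest eigenvalue of $-\frac{4(d-1)}{d-2}\Delta+R$ is non-negative. Its eigenfunction $f$ defines a conformal metric of non-negative scalar curvature. On a torus every such metric is flat [19], so the eigenvalue vanishes. Since $\frac{4(d-1)}{d-2}>4$, Eq. (2.19) forces $f$ to be constant, $K=E=H=0$ and $\varepsilon=0$. Hence $h$ is flat and $\psi$ is constant.

## 3. Examples of smooth self-dual backgrounds

For homogeneous fields we have $N=1$, $X=0$ and $H=0$. Introduce the $O(d,d)$ matrices

$$M=\begin{pmatrix}h^{-1}&-h^{-1}B\\ Bh^{-1}&h-Bh^{-1}B\end{pmatrix},\qquad \eta=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\qquad M^{-1}=\eta M\eta .\tag{3.1}$$

Equation (2.12) gives $|k|^2=Q^2e^{2\bar\phi}$ with $Q$ constant, and we recover the known equations [3, 5]

$$\frac d{dt}\big(e^{-\bar\phi}\dot MM^{-1}\big)=0,\qquad \dot{\bar\phi}^2=Q^2e^{2\bar\phi}+V(\bar\phi).\tag{3.2}$$

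We consider potentials which satisfy, for some $\Lambda>0$ and $0\le q<2$,

$$V'<2V\ \text{ everywhere};\qquad e^{-q\bar\phi}V\to\Lambda\ \text{ and }\ V'/V\ \text{ bounded as }\bar\phi\to-\infty .\tag{3.3}$$

The function $e^{-2\bar\phi}V$ then decreases strictly from $+\infty$ to a limit, which we call $-Q_c^2$ and which may be $-\infty$.

If $Q^2<Q_c^2$, the expression for $\dot{\bar\phi}^2$ has a single zero, and this zero is simple. Hence $\bar\phi$ is an even function of $t$, defined on the whole real line, with one non-degenerate maximum at $t=0$ and with $\bar\phi\to-\infty$ at both ends. The first of Eqs. (3.2) gives

$$M(t)=e^{\tau(t)A}M_0,\qquad \tau=\int_0^te^{\bar\phi}\,dt',\tag{3.4}$$

with $A$ constant. The function $\tau$ is odd, and it is bounded because $q<2$. It follows that

$$M(-t)=M_0M(t)^{-1}M_0=\Omega^TM(t)\,\Omega,\qquad \Omega=\eta M_0\in O(d,d).\tag{3.5}$$

All these backgrounds are thus regular and self-dual, with arbitrary anisotropy and $B$ field. They join two flat tori, with metrics $h_\pm=h(\pm\infty)$.

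The simplest examples are

$$V=\Lambda e^{q\bar\phi}-V_0e^{4\bar\phi}\quad(Q_c=\infty),\qquad\quad V=\Lambda e^{q\bar\phi}-V_0e^{2\bar\phi}\quad(Q_c^2=V_0).\tag{3.6}$$

These are the four-loop and two-loop potentials of [5], with a positive term added. In the first case, with $q=0$, the variable $y=e^{-2\bar\phi}$ obeys $\dot y^2=4(\Lambda y^2+Q^2y-V_0)$, so that

$$e^{-2\bar\phi}=\frac{\sqrt{Q^4+4\Lambda V_0}\,\cosh(2\sqrt\Lambda\,t)-Q^2}{2\Lambda}.\tag{3.7}$$

The isotropic solution has $\dot a/a=Qe^{\bar\phi}/\sqrt d$. As $\Lambda\to0$ it tends to (1.1), with $t_0=\sqrt{V_0}/Q^2$, so the phase of dilaton-driven inflation can be made as long as we wish. Unlike in (1.1), the coupling $e^\phi$ is bounded.

## 4. The Cauchy problem

In this section $V$ is any smooth function. We fix an integer $s>d/2+2$ and write $\|\cdot\|_s$ for the norm of the Sobolev space $\mathsf H^s(T^d)$. Let $\mathcal X^s$ be the space of variables $U=(h,m,K,E,H,\Theta)$ with

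$$h,m\in\mathsf H^{s+1},\qquad K,E,H\in\mathsf H^s,\qquad\Theta\in\mathbb R .$$

A set is called bounded if, in addition to these norms being bounded, $h$ and $m$ are uniformly positive on it.

### 4.1 The reduced equations

We impose the gauge condition $W^i=0$, where

$$W^i=-m^{-1}\partial_j(mh^{ij})=h^{jk}\Gamma^i_{jk}+\nabla^i\phi .\tag{4.1}$$

Consider data at a small distance $\delta$ from homogeneous data. Solving $\Delta_\phi\xi^i=W^i$ component by component gives $\|\xi\|_{s+2}\le C\delta$. In the coordinates $x^i+\xi^i$ the data satisfy the gauge condition and are still at distance $O(\delta)$. There is thus no loss of generality.

Put $S_{ij}=\nabla_{(i}W_{j)}$. By DeTurck's identity [20], $R_{ij}+\nabla_i\nabla_j\phi-S_{ij}$ equals $-\frac12h^{ab}\partial_a\partial_bh_{ij}$ plus terms quadratic in $\partial h$.

To fix the shift, note that for spatially constant $\Theta$

$$\partial_j\big[Nm(\Theta h^{ij}-2K^{ij})\big]=m\big(J^i-N\Theta W^i-2N\mathcal M^i\big),\tag{4.2}$$

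where

$$J^i=\Theta\nabla^iN-2K^{ij}\partial_jN+2N\Gamma^i_{jk}K^{jk}-\tfrac12NH^{ijk}E_{jk}.\tag{4.3}$$

We require, with $\Delta_\phi$ acting on each component as on a scalar,

$$\Delta_\phi X^i=J^i-\langle J^i\rangle,\qquad\langle X^i\rangle=0 .\tag{4.4}$$

The *reduced system* consists of the first two of Eqs. (2.4), Eq. (2.8) with the term $mNS^i{}_j$ added, Eqs. (2.9), and the equation for $\Theta$ in (2.17). The lapse and shift are determined by (2.16) and (4.4).

Let us first solve the elliptic equations. For $\nu=N-1$, Eq. (2.16) reads

$$-\Delta_\phi\nu+|k|^2\nu-\langle|k|^2\nu\rangle=\langle|k|^2\rangle-|k|^2,\qquad\langle\nu\rangle=0 .$$

Its quadratic form $\langle|\nabla\nu|^2+|k|^2\nu^2\rangle$ is coercive on functions of zero mean, by the Poincaré inequality. There is therefore a unique solution, and elliptic regularity gives

$$\|N-1\|_{s+2}\le C\big\||k|^2-\langle|k|^2\rangle\big\|_s,\qquad\|X\|_{s+2}\le C\|J\|_s .\tag{4.5}$$

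The same estimates applied to differences show that $U\mapsto(N,X)$ is Lipschitz from bounded sets of $\mathcal X^s$ to $\mathsf H^{s+2}$. This also holds with $s$ replaced by $s-1$.

The lapse is positive. Multiplying (2.16) by $N$ gives $c=\langle|\nabla N|^2+|k|^2N^2\rangle\ge0$, and $c=0$ implies $N=1$. If $c>0$, testing (2.16) against the negative part of $N$ shows that $N\ge0$. A zero of $N$ would be a minimum with $\Delta_\phi N=-c<0$, which is impossible. No step of this argument degenerates at the bounce.

With $\partial_0=\partial_t-X^k\partial_k$, the evolution equations take the form

$$\begin{aligned}\partial_0h_{ij}&=2NK_{ij}+F_h,&\partial_0K_{ij}&=\tfrac12Nh^{ab}\partial_a\partial_bh_{ij}+F_K,\\ \partial_0H&=N\,dE+F_H,&\partial_0E_{ij}&=Nh^{ab}\partial_aH_{bij}+F_E,\\ \partial_0m&=F_m,&\dot\Theta&=F_\Theta .\end{aligned}\tag{4.6}$$

Here $F_h$ and $F_m$ contain only $h$, $m$, $N$, $\Theta$ and $\partial X$. The other terms contain at most one derivative of $h$, $m$ and $X$, two derivatives of $N$, and no derivative of $K$, $E$ or $H$. Hence $U\mapsto F(U)$ is Lipschitz on bounded sets, both in $\mathcal X^s$ and in $\mathcal X^{s-1}$.

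After differentiating the first equation in space, (4.6) is symmetric hyperbolic in $(\partial h,K,E,H)$, with energy density

$$e=|K|^2+\tfrac14|E|^2+\tfrac14|\partial h|^2+\tfrac1{12}|H|^2 .\tag{4.7}$$

Indeed, the principal terms of $\partial_0e$ combine into $N\partial^a(K^{ij}\partial_ah_{ij}+\frac12E^{ij}H_{aij})$. The variable $m$ obeys a transport equation. All waves travel on the light cone, so there is no gradient instability.

Local existence follows by the usual iteration [21, 17]. Evaluate the coefficients and $F$ on one iterate, and solve the linear symmetric system for the next. The $\mathcal X^s$ energy estimate bounds the iterates on a time interval which depends only on the bounds of the data. The $\mathcal X^{s-1}$ estimate for differences makes the iteration a contraction. We obtain a unique solution, continuous in $\mathcal X^s$, which can be continued as long as it stays in a bounded set.

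Now let $U_*$ be a homogeneous solution on a compact time interval containing $t_1$. Its spatial derivatives vanish. Hence $U-U_*$ satisfies (4.6) with the coefficients of $U$ and with source $F(U)-F(U_*)$, plus a term $2(N-1)K_*$ in the first equation. This source is bounded by $C\|U-U_*\|_{\mathcal X^s}$, and Gronwall's inequality gives

$$\|U(t)-U_*(t)\|_{\mathcal X^s}\le C\,\|U(t_1)-U_*(t_1)\|_{\mathcal X^s}.\tag{4.8}$$

For sufficiently close data, the solution therefore exists on the whole interval.

### 4.2 The constraints

We must check that the reduced system preserves the constraints. Equations (2.9) give $D[\partial_j(mE^{ij})]=0$, so the Gauss law is preserved. Defining $B$ by $\partial_tB=NE+i_XH$, with $B_{0i}=0$, they also preserve $H=dB$.

Next, we have $D(mh^{ij})=Nm(\Theta h^{ij}-2K^{ij})$ and

$$\partial_j\mathcal L_X(mh^{ij})=-\partial_k(X^kmW^i)-m\Delta_\phi X^i .$$

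Together with (4.2) and (4.4), these give $\partial_0W^i=2N\mathcal M^i-\langle J^i\rangle$. The average $\langle J^i\rangle$ is found by integrating (4.2).

Put $\mathcal H=|k|^2-\mathcal R-\Theta^2+V$. Using (2.13), (2.14), (2.16) and (2.17), we arrive at

$$\begin{aligned}\partial_0W^i&=2N\mathcal M^i-\langle N\Theta W^i+2N\mathcal M^i\rangle,\\ D\mathcal H&=-2N\,\mathrm{div}_\phi\mathcal M-4\mathcal M^i\partial_iN+2NK^{ij}S_{ij},\\ D(m\mathcal M_i)&=m\big[\tfrac12N\partial_i\mathcal H+\mathrm{div}_\phi(NS)_i\big].\end{aligned}\tag{4.9}$$

Introduce $Y=\mathcal H+\partial_iW^i$ and $P^i_k=\partial_kW^i+\delta^i_kY$. Up to undifferentiated terms linear in $(W,\mathcal M,P,Y)$, with bounded coefficients, the system implies

$$\partial_0Y\simeq0,\qquad \partial_0P^i_k\simeq2N\partial_k\mathcal M^i,\qquad \partial_0\mathcal M^i\simeq\tfrac12Nh^{jk}\partial_jP^i_k .$$

The positive quantity

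$$\int\Big\{Y^2+\sum_i\big[4(\mathcal M^i)^2+h^{jk}P^i_jP^i_k+(W^i)^2\big]\Big\}\,d^dx$$

thus has a time derivative bounded by a multiple of itself. If it vanishes initially it vanishes always, and the reduced solution solves all the field equations.

We have shown that the Cauchy problem is well posed, and that every homogeneous solution is non-linearly stable on compact time intervals. This applies in particular to (1.1), across its bounce.

### 4.3 Initial data without symmetry

The constraints have many inhomogeneous solutions. Set $(K,E)=e^{\phi}(\hat K,\hat E)$. The dilaton then drops out of the last two constraints, which become the linear equations

$$\nabla^j\hat K_{ij}=\tfrac14H_{ijk}\hat E^{jk},\qquad\nabla_j\hat E^{ij}=0 .$$

The remaining constraint is an equation of Lichnerowicz type:

$$\big(-4\Delta+R-\tfrac1{12}|H|^2+\varepsilon\big)\psi=|\hat k|^2\psi^{-3}.\tag{4.10}$$

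At a homogeneous solution with $\varepsilon>0$ its linearization in $\psi$ is $-4\Delta+4\varepsilon$, which is invertible. The implicit function theorem thus determines $\psi$ for all nearby data. Away from the bounce, $\Theta$ then follows from $\Theta^2=\varepsilon+V$.

Near an isotropic background, for example, we may take $\hat K$ equal to a constant times $h$ and $\hat E=0$. The perturbations of $h$ and $B$ are then small but otherwise arbitrary, and in general they leave no isometry.

## 5. Is a self-dual Universe stable?

Write $f_{\rm av}$ for the coordinate average of a field and $\tilde f=f-f_{\rm av}$. We set

$$z=(\partial h,K,E,H),\qquad\tilde z=(\partial h,\tilde K,\tilde E,H),$$

and use $\|\cdot\|$ for their $\mathsf H^s$ norms. Our main result is the following.

**Theorem.** *Let $d\ge2$, let $s>d/2+2$ be an integer, and let $V$ satisfy (3.3).*

*(A) Suppose $q<1$, and let $U_*$ be any homogeneous solution with $Q^2<Q_c^2$, bouncing at $t=0$. For every $t_1$ and every $\sigma>0$ there is $\delta>0$ with the following property. Take any data $(h,B,\phi)\in\mathsf H^{s+1}$, $(K,E)\in\mathsf H^s$, $\Theta\in\mathbb R$ which satisfy the constraints and lie within $\delta$ of those of $U_*$ at time $t_1$. Then the solution exists for all $t\in\mathbb R$, and:*

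1. *$\bar\phi$ has exactly one stationary point, which is a maximum.*
2. *As $t\to\pm\infty$, $h$ tends to a flat metric and $e^\phi$ tends to zero. The curvature is bounded and tends to zero, in both the string and the Einstein frame.*
3. *All causal geodesics are past and future complete, in both frames.*
4. *In the gauge of Sect. 4, $|h-h_*|+|B-B_*|<\sigma$ everywhere. The self-duality relation (3.5) therefore holds at every point, up to $O(\sigma)$.*

*(B) Suppose $1<q<2$. For every compact set of constant metrics there is $\mu>0$ with the following property. If a solution has $\bar\phi\to-\infty$ as $t\to+\infty$, and for all large $t$ it has $h_{\rm av}$ in that set and $\|z\|^2\le\mu^2V$, then it is exactly homogeneous.*

Curvature here means the components in an orthonormal frame adapted to the foliation. The backgrounds of Sect. 3 have $\|z\|^2/V\to0$. Part (B) thus says that for $1<q<2$ no inhomogeneous perturbation, however small, can stay near their asymptotic regime.

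### 5.1 The low-curvature regime

Suppose that $h_{\rm av}$ lies in a fixed compact set, $\Theta$ is bounded and $\|z\|$ is small. The constants below depend only on these bounds and on $V$.

The Poincaré inequality gives $\|\tilde h\|_{s+1}\le C\|\tilde z\|$. The gauge condition gives $\partial_k\ln m=-h_{ki}\partial_jh^{ij}$, so that $\|\partial\phi\|_s\le C\|\tilde z\|$. From (4.5), and from one integration by parts in $\varepsilon=\langle|k|^2-\mathcal R\rangle$, we find

$$\|N-1\|_{s+2}+\|X\|_{s+2}\le C\|z\|\|\tilde z\|,\qquad c+|\varepsilon|\le C\|z\|^2 .\tag{5.1}$$

Let $O$ denote terms bounded in $\mathsf H^s$ by $C\|z\|\|\tilde z\|$, and let $O'$ denote spatially constant terms bounded by $C\|z\|^2$. Then the sources in (4.6) are

$$F_K=-\Theta K+O+O',\qquad F_E=-\Theta E+O+O',\qquad F_H=O,\tag{5.2}$$

while $\|F_h\|_{s+1}\le C\|z\|\|\tilde z\|$. The terms $O'$ come from the products $KK$, $EE$ and $KE$.

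Define

$$\mathcal E=\sum_{|\alpha|\le s}\int e(\partial^\alpha\tilde z)\,d^dx,$$

with $e$ given by (4.7), and let $\mathcal E_k$ be the part containing $\tilde K$ and $\tilde E$. The quantity $\mathcal E$ is equivalent to $\|\tilde z\|^2$.

In $\dot{\mathcal E}$ the principal terms cancel on integration by parts. The derivatives of the coefficients are $O(\|z\|)$, and the commutators with $\partial^\alpha$ are of type $O$. The terms $O'$ affect only the averages. Hence

$$\dot{\mathcal E}=-2\Theta\mathcal E_k+O(\|z\|\mathcal E),\qquad \frac{d}{dt}|k_{\rm av}|^2=-2\Theta|k_{\rm av}|^2+O(\|z\|^3).\tag{5.3}$$

Friction acts directly only on $K$ and $E$, so we need a correction term. Let $b$ be the two-form of zero average which satisfies $db=H$ and is co-closed for the flat metric $h_{\rm av}$. It obeys $\|b\|_{s+1}\le C\|H\|_s$. Contracting indices with $h_{\rm av}$, set

$$\mathcal I=\sum_{|\alpha|\le s}\int\Big(\tfrac12\,\partial^\alpha\tilde h\cdot\partial^\alpha\tilde K+\tfrac14\,\partial^\alpha b\cdot\partial^\alpha\tilde E\Big)d^dx,\qquad|\mathcal I|\le C(\mathcal E\mathcal E_k)^{1/2}.\tag{5.4}$$

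We have $\partial_t\tilde h=2\tilde K+O$. Since $\partial_tH=d(E+O)$, the derivative $\partial_tb$ equals the co-exact part of $E$, up to $O$. By the Gauss law the exact part of $E$ is itself of type $O$, so $\partial_tb=\tilde E+O$. These two derivatives contribute $\mathcal E_k$ to $\dot{\mathcal I}$.

The principal terms of $\partial_tK$ and $\partial_tE$ are integrated by parts once. Using $\partial_ab_{ij}H^{aij}=\frac13|H|^2$, they contribute $-(\mathcal E-\mathcal E_k)$. No derivative is lost in the error terms, because $\tilde h$ and $b$ belong to $\mathsf H^{s+1}$. Therefore

$$\dot{\mathcal I}=2\mathcal E_k-\mathcal E-\Theta\mathcal I+O(\|z\|\mathcal E).\tag{5.5}$$

For a constant $0<\kappa\le1$, the corrected energy $\mathcal F=\mathcal E+\kappa\Theta\mathcal I$ then satisfies

$$\dot{\mathcal F}=-\kappa\Theta\mathcal E-2(1-\kappa)\Theta\mathcal E_k+\kappa(\dot\Theta-\Theta^2)\mathcal I+O(\|z\|\mathcal E).\tag{5.6}$$

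Finally, suppose that $\Theta>0$, that $\bar\phi\le\bar\phi_1$ with $\bar\phi_1$ sufficiently negative, and that $\|z\|^2\le\mu^2V$ with $\mu$ small. Equations (2.17), (3.3) and (5.1) then give

$$\tfrac12V\le\Theta^2\le2V,\qquad|\dot\Theta|\le C\Theta^2,\qquad\|z\|\le2\mu\Theta .\tag{5.7}$$

### 5.2 Stability below the one-loop threshold

Let $q<1$ and take $\kappa<1$. We bound the third term of (5.6) by Young's inequality, absorbing its $\mathcal E_k$ part in the second term. This gives

$$\dot{\mathcal F}\le-\kappa\Theta\mathcal E\Big(1-\frac{C\kappa\Theta^2}{1-\kappa}-\frac{C\mu}{\kappa}\Big),\qquad|\mathcal F-\mathcal E|\le C\kappa\Theta\,\mathcal E .\tag{5.8}$$

If $q=0$, then $\Theta$ is bounded and we choose $\kappa$ small. If $q>0$, we fix $\kappa\in(q,1)$ and make $\Theta$ small by lowering $\bar\phi_1$. In both cases we then take $\mu$ small.

The quantity $\mathcal G=\mathcal F+|k_{\rm av}|^2$ is now equivalent to $\|z\|^2$. By (5.3) and (5.8) it satisfies $\dot{\mathcal G}\le-\kappa'\Theta\mathcal G$ for some $\kappa'>q$. Recall that $\Theta\,dt=-d\bar\phi$ and $V\simeq\Lambda e^{q\bar\phi}$. Writing $\mu(t)=\|z\|/\sqrt V$, we obtain for $t\ge T$

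$$\mu(t)\le C\mu(T)\,e^{(\kappa'-q)[\bar\phi(t)-\bar\phi(T)]/2},\qquad\int_T^t\|z\|\,dt'\le C\mu(T).\tag{5.9}$$

Since $|\partial_th|+|\partial_tB|\le C\|z\|$, the total variation of $h$ and $B$ is also at most $C\mu(T)$.

Suppose that at time $T$ we have $\Theta>0$ and $\bar\phi<\bar\phi_1$, that $h_{\rm av}$ is close to $h_+$, and that $\mu(T)$ is sufficiently small. Then (5.7) and (5.9) strictly improve the assumptions under which they were derived, and by continuity they persist. On finite intervals $U$ remains in a bounded set, so the solution exists for all $t\ge T$. Moreover $\bar\phi\to-\infty$ and $z\to0$, and $h$ converges to a constant metric. The same argument applies towards the past, since $t\to-t$ only reverses the signs of $K$, $E$, $\Theta$ and $X$.

On the background, $\mu_*(t)=O(e^{(1-q/2)\bar\phi})\to0$. We can thus choose $T>|t_1|$ so large that $U_*$ strictly satisfies the above conditions at $\pm T$, with $C\mu_*(\pm T)<\sigma/4$. By (4.8), for small $\delta$ the perturbed solution exists on $[-T,T]$ and satisfies the same conditions at its ends. It is therefore global.

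Property 4 follows from (4.8) for $|t|\le T$, and from the bound on the total variation for $|t|\ge T$.

For property 1, note that $\Theta$ does not vanish for $|t|\ge T$. On $[-T,T]$ it is $C^1$-close to $\Theta_*$, by (2.17), and $\Theta_*$ has a single simple zero.

For property 2, the Gauss, Codazzi and Ricci equations bound the string-frame curvature by $C\|z\|$ at large $|t|$. Also $\phi-\bar\phi$ is bounded, so $e^\phi\to0$. The Einstein metric is $w^2g$, with $w=e^{-\phi/(d-1)}$. Its curvature is $w^{-2}$ times a combination of the string-frame curvature and the first two derivatives of $\phi$. These are bounded, and $w^{-2}\to0$.

It remains to prove completeness, for which we follow the method of [22]. Write the tangent of a future-directed causal geodesic as $\omega n+v$, where $n$ is the unit normal and $|v|\le\omega$. If $\lambda$ is the affine parameter, then

$$\frac{d\lambda}{dt}=\frac N\omega,\qquad\frac{d\ln\omega}{dt}=-\frac{NK(v,v)}{\omega^2}-\frac{v^i\partial_iN}{\omega}.\tag{5.10}$$

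By (5.9) the last expression is integrable in $t$, so $\omega$ is bounded. The slices are compact, so the geodesic reaches all values of $t$. Since $N\to1$, we conclude that $\lambda\to\infty$.

In the Einstein frame the lapse is $wN$, which is bounded below, and the second equation acquires two extra terms. One is bounded by $N|\nabla\ln w|$ and is integrable. The other is

$$-N\,\frac{\Theta-\mathrm{tr}K}{d-1}\,\frac{|v|^2}{\omega^2},$$

which is non-positive at late times by (5.7). Again $\omega$ is bounded above and $\lambda\to\infty$. Time reversal gives past completeness, and part (A) is proved.

### 5.3 Instability above the threshold

Under the hypotheses of (B), Eq. (5.7) holds at late times and $\Theta\to0$. Taking $\kappa=1$ in (5.6), we find

$$\dot{\mathcal F}\ge-(1+C\Theta+C\mu)\,\Theta\mathcal F .$$

Choose $\mu$ so small, and $T$ so large, that the bracket is less than some $\kappa''<q$ for $t\ge T$. Then

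$$\mathcal F(t)\ge\mathcal F(T)\,e^{\kappa''[\bar\phi(t)-\bar\phi(T)]}.\tag{5.11}$$

On the other hand, $\mathcal F\le C\|z\|^2\le Ce^{q\bar\phi}$. As $\bar\phi\to-\infty$, the two bounds are compatible only if $\mathcal F(T)=0$. The data at time $T$ are then homogeneous, and by uniqueness so is the whole solution. This proves part (B).

The threshold has a simple meaning. In an asymptotically static torus the energy of the waves scales as $e^{\bar\phi}$, exactly like a one-loop term. The self-dual asymptotic state is stable when the potential outlasts this energy.

## 6. Conclusion

The smooth pre- to post-big bang transition is not an accident of homogeneity. With the covariant potential (2.2) and $q<1$, it occurs for an open set of initial data in the full NS–NS sector, in every dimension $d\ge2$. The resulting space-times need have no isometry. They have bounded curvature and coupling, are complete in both frames, and stay almost self-dual throughout their history.

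The result has definite limits:

- As in [5], the non-local potential is postulated rather than derived from string amplitudes, and $\alpha'$ corrections are not included. Our form of it also selects a preferred foliation.
- The allowed size $\delta$ of the perturbations depends on the background.
- For $\Lambda=0$, which includes (1.1), we have proved stability on every finite time interval only. The borderline case $q=1$ is left open at large times.
- We have included no fluid sources, so the final state is a weakly coupled flat torus rather than a radiation era.
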